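\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\title[CM curves of genus three with good reduction]{Curves of genus three with complex multiplication and good reduction everywhere are dense}
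\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the curves of genus $3$ over $\Qbar$ that have potentially good reduction at every finite place and whose Jacobian has complex multiplication. Habegger and Pazuki asked whether they are finite in number, or at least not Zariski dense in the moduli space.

The main result is a negative answer to both questions: these curves are dense even in the Euclidean topology. The Jacobians that we construct are isogenous to products of elliptic curves.

We also construct, for each imaginary quadratic field $K$ in which $2$ splits, such a curve whose Jacobian has as endomorphism ring a maximal order of $M_3(K)$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An abelian variety with complex multiplication (CM) has potentially good reduction at every finite place, by a theorem of Serre and Tate \cite{ST68}. A curve whose Jacobian has CM, a \emph{CM curve} for short, does not inherit this property, since its stable reduction may be a reducible curve of compact type.

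The primes where this happens have been studied first in genus $2$. Goren and Lauter bounded them in terms of the CM field in \cite{GL07}, and showed in \cite{GL06} that a given prime occurs for infinitely many quartic CM fields. Then Habegger and Pazuki proved a finiteness theorem, \cite[Theorem 1.1]{HP17}. They fix a real quadratic field, and consider the curves of genus $2$ whose Jacobian has CM by the maximal order of a cyclic quartic field containing it. Only finitely many of these curves have good reduction everywhere.

In genus $3$ the bad primes have been investigated in \cite{BCL15}, \cite{KLL20} and \cite{IKL22}. In particular \cite{KLL20} bounds them, when the CM type is primitive, in terms of the endomorphism ring. Single CM curves with no bad prime are known, for example the Klein quartic (see \cite{Elk99}). At the end of the introduction of \cite{HP17}, Habegger and Pazuki ask whether the set of CM points of $\mathcal A_3$ coming from curves with good reduction everywhere is Zariski non-dense, or perhaps even finite. They also raise the analogous question for good reduction outside a fixed finite set of primes.

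The main result of this paper, Theorem \ref{density}, answers these questions in the negative. In short, it says the following.

\begin{theorem}\label{main}
The CM curves of genus $3$ over $\Qbar$ with good reduction everywhere are dense in $\mathcal M_3(\CC)$ for the Euclidean topology. In particular their Jacobians are Zariski dense in $\mathcal A_3$.
\end{theorem}

Our Jacobians are quotients of a product $A\times E$, where $E$ is an elliptic curve with CM by a field $K$, and $A$ is a CM abelian surface on which a quaternion algebra $B$ acts. At a bad prime the reduction of the Jacobian splits off a principally polarized elliptic curve. There are two cases, according to whether this curve lies in the image of one of the two factors or not.

We exclude the first case by the Hodge index theorem. The use of the N\'eron--Severi lattice to control the elliptic curves on an abelian surface is in the spirit of \cite{Kan94}. In the second case we bound the prime. Here we use the observation of \cite{GL07}, also exploited in \cite{BCL15} and \cite{KLL20}, that endomorphisms of small degree of a supersingular elliptic curve commute. The new point is that our bound depends only on the action of $B\times K$, and not on the CM field of $A$. So we can choose that field afterwards, in such a way that no prime below the bound is supersingular for both $A$ and $E$.

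Habegger and Pazuki propose also a variant of their question, in which the CM field has to contain a fixed totally real cubic field. A second and simpler construction, Theorem \ref{octahedral}, shows that finiteness fails here too, if imprimitive CM types are allowed.

\begin{theorem}
Let $K$ be an imaginary quadratic field in which $2$ splits. There is a curve $C_K$ of genus $3$ with good reduction everywhere such that $\End(J(C_K))$ is a maximal order of $M_3(K)$. For every totally real cubic field $F_0$, the Jacobian $J(C_K)$ has CM by an order of the sextic field $F_0K$.
\end{theorem}

None of our Jacobians is simple. We do not decide whether there are infinitely many examples with simple Jacobian, nor whether the examples with a fixed cubic field are dense.

\subsubsection*{Notation and conventions.}
We consider $\Qbar$ as a subfield of $\CC$. An abelian variety $X$ has CM if $\End^0(X)=\End(X)\otimes\QQ$ contains a commutative semisimple algebra of dimension $2\dim X$. A complex abelian variety with CM is defined over $\Qbar$, together with its homomorphisms and its N\'eron--Severi group. As in \cite{HP17}, a curve over $\Qbar$ has \emph{good reduction everywhere} if it has potentially good reduction at all finite places of a number field of definition.

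The letter $v$ denotes a place of $\Qbar$ above a prime $p$, and $X_v$ is the reduction at $v$ of a CM abelian variety $X$, an abelian variety over $\overline{\FF}_p$. Reduction is a faithful functor, compatible with duality, that identifies the torsion of order prime to $p$ and preserves the traces of the endomorphisms. It induces an injection $\NS(X)\to\NS(X_v)$ that preserves ampleness and intersection numbers. By Deuring's theorem (\cite[Chapter 13]{Lan87}), an elliptic curve with CM by $K$ has ordinary reduction at $v$ if $p$ splits in $K$.

If $x\colon X\to Y$ is a homomorphism of principally polarized abelian varieties, $x^\dagger\colon Y\to X$ is its dual. For $r\in \End^0(X)$ we set $\|r\|=\Tr(r^\dagger r)$, where $\Tr$ is the trace on the $\ell$-adic Tate module, with $\ell$ different from the characteristic. This is a positive definite quadratic form (\cite[Section 21]{Mum70}).

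Let $V$ be a $\QQ$-vector space with a symplectic form $\psi$. A complex structure $I$ on $V_\RR=V\otimes\RR$ is \emph{positive} if it preserves $\psi$ and $\psi(u,Iu)>0$ for all $u\neq0$. A positive complex structure and a self-dual lattice $\Lambda\subset V$ define a principally polarized abelian variety $(V_\RR/\Lambda,I)$.

\numberwithin{theorem}{section}

\section{Elliptic factors}\label{EllipticFactors}

In this section we give conditions that prevent the reductions of a CM abelian threefold from being products of polarized varieties.

\begin{definition}
An \emph{elliptic factor} of a principally polarized abelian variety $(J,\Theta)$ is an abelian subvariety $e\subset J$ of dimension $1$ with $\Theta\cdot e=1$.
\end{definition}

If $x\colon e\to J$ is the inclusion, the condition means $x^\dagger x=1$. Then $xx^\dagger$ is a symmetric idempotent, and $J=e\times J'$ as principally polarized abelian varieties. In dimension $3$, the variety $(J,\Theta)$ is decomposable if and only if it has an elliptic factor.

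The following criterion is well known, compare \cite{BCL15}.

\begin{lemma}\label{criterion}
Let $(J,\Theta)$ be a principally polarized abelian threefold with CM. Assume that no reduction $J_v$ has an elliptic factor. Then $(J,\Theta)$ is the Jacobian of a smooth curve with good reduction everywhere.
\end{lemma}

\begin{proof}
A decomposition of $J$ would induce one of each $J_v$. So $J$ is indecomposable, and by \cite{OU73} it is the Jacobian of a smooth curve $C$. Since $J$ has good reduction, the stable reduction of $C$ at $v$ is of compact type, and $J_v$ is the product of the polarized Jacobians of its components (see \cite[Section 2]{DM69}). A singular stable curve of compact type has at least two components of positive genus. Since $J_v$ is indecomposable, the stable reduction is smooth.
\end{proof}

For the rest of this section we fix a principally polarized abelian threefold $(J,\Theta)$ with CM, an abelian surface $A$, and a homomorphism $f\colon A\to J$ with finite kernel. Let $E\subset J$ be the elliptic curve complementary to $f(A)$ with respect to $\Theta$. We write $\pi_A$ and $\pi_E=1-\pi_A$ for the symmetric idempotents of $\End^0(J)$ corresponding to $f(A)$ and $E$.

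Given a place $v$, we denote by $A'$ and $E'$ the images of $A_v$ and $E_v$ in $J_v$. These are the abelian subvarieties of $J_v$ corresponding to $\pi_A$ and $\pi_E$. The maps $A_v\to A'$ and $E_v\to E'$ are isogenies, whose degrees may be larger than in characteristic zero.

\begin{definition}
An elliptic factor $x\colon e\to J_v$ is \emph{oblique} if $e\not\subset A'$ and $e\ne E'$, that is, if $\pi_Ex\neq 0$ and $\pi_Ax\ne0$.
\end{definition}

We first deal with the factors that are not oblique.

\begin{proposition}\label{nonoblique}
Set $L=f^*\Theta$, $\delta=L^2/2$ and $\kappa=|\ker f|$, and let $\delta_p$ be the largest power of $p$ dividing $\delta$. Assume that
\begin{enumerate}
\item $L$ belongs to a sublattice $N\subset\NS(A)$ having a basis $H_1,H_2,H_3$ with intersection matrix $\diag(2,-4,-6)$;
\item $6(\kappa\delta_p)^2<\delta$.
\end{enumerate}
Then every elliptic factor of $J_v$ is oblique.
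\end{proposition}

\begin{proof}
Let $h\colon A_v\to A'$ be the isogeny induced by $f$. Since $L=h^*(\Theta_{|A'})$,
\begin{equation}\label{degree}
\delta=\deg h\cdot\frac{(\Theta_{|A'})^2}{2},
\end{equation}
so the $p$-part of $\deg h$ divides $\delta_p$. The part of $\deg h$ prime to $p$ is the order of the kernel of $f$ on the torsion prime to $p$, which divides $\kappa$. Therefore $\deg h\le\kappa\delta_p$, and
\begin{equation}\label{small}
6(\deg h)^2<\delta.
\end{equation}

Let $e$ be an elliptic factor of $J_v$. If $e=E'$, then its complement $A'$ is principally polarized by $\Theta$. So $\deg h=\delta$ by (\ref{degree}), contradicting (\ref{small}).

Assume now $e\subset A'$. The divisor $Z=h^*e$ on $A_v$ satisfies $Z^2=0$ and $L\cdot Z=\deg h$. Let $Z_N$ be the orthogonal projection of its class to $N\otimes\QQ\subset \NS(A_v)\otimes\QQ$. It is not zero, as $L\cdot Z_N=L\cdot Z$. By the Hodge index theorem the orthogonal complement of $N$ is negative definite, so $Z_N^2\geq Z^2=0$. In terms of the integers $a_i=H_i\cdot Z$,
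\[
Z_N^2=\frac{6a_1^2-3a_2^2-2a_3^2}{12}.
\]
The numerator has no nontrivial integral zero. Indeed, at such a zero $3$ divides $a_3$, hence $2a_1^2\equiv a_2^2 \pmod 3$, hence $3$ divides $a_1$ and $a_2$ as well, and we conclude by descent.

It follows that $Z_N^2\ge\frac1{12}$. A second application of the Hodge index theorem gives
\[
(\deg h)^2=(L\cdot Z_N)^2\ge L^2\, Z_N^2\ge\frac{\delta}{6},
\]
which contradicts (\ref{small}).
\end{proof}

For the oblique factors we need the following lemma of Goren and Lauter \cite{GL07}. We include its short proof.

\begin{lemma}\label{commute}
Let $e$ be an elliptic curve over $\overline{\FF}_p$ and let $a,b\in\End(e)$. If $4\deg a\deg b<p$, then $ab=ba$.
\end{lemma}

\begin{proof}
We may assume that $\End(e)$ is not commutative. Then $\End(e)\otimes\QQ_p$ is a quaternion division algebra, and the degree is the reduced norm. The quotient of its maximal order by the maximal ideal is commutative, so $p$ divides $\deg(ab-ba)$. On the other hand $\sqrt{\deg}$ is a multiplicative Euclidean norm, so $\deg(ab-ba)\le4\deg a\deg b<p$.
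\end{proof}

\begin{proposition}\label{oblique}
Let $B$ be a quaternion algebra over $\QQ$ and let $K$ be an imaginary quadratic field such that $B\otimes K$ is a division algebra. Assume that $B\times K$ is a $\dagger$-stable subalgebra of $\End^0(J)$, with $(1,0)=\pi_A$ and $(0,1)=\pi_E$.

Choose in $\End(J)$ a $\QQ$-basis $\gamma_1,\ldots,\gamma_4$ of $B\times\{0\}$ and a generator $\xi$ of the field $\{0\}\times K$. If $J_v$ has an oblique elliptic factor, then
\[
p\le \|\xi\|\cdot\max_i\|\gamma_i\|.
\]
\end{proposition}

\begin{proof}
Let $x\colon e\to J_v$ be an oblique elliptic factor, and suppose that $p$ exceeds the bound. Set $D=\End^0(e)$ and consider the $\QQ$-linear map
\[
c\colon\End^0(J_v)\to D,\qquad c(r)=x^\dagger rx.
\]
It maps $\End(J_v)$ to $\End(e)$. Since $\varepsilon=xx^\dagger$ is a symmetric idempotent, $r\mapsto\varepsilon r\varepsilon$ is an orthogonal projection for $\|\cdot\|$. Hence
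\[
2\deg c(r)=\|\varepsilon r\varepsilon\|\le\|r\|.
\]
By Lemma \ref{commute}, $\theta:=c(\xi)$ commutes with all the $c(\gamma_i)$.

We claim that $\QQ(\theta)\cong K$. The right $D$-vector space $\pi_E\Hom^0(e,J_v)=\Hom^0(e,E')$ has dimension $1$, and is generated by $u=\pi_Ex\ne0$. So the action of $K$ on it is given by an embedding $\iota\colon K\to D$, with $\xi u=u\,\iota(\xi)$. Then
\[
\theta=u^\dagger\xi u=(u^\dagger u)\,\iota(\xi).
\]
The claim follows, because $u^\dagger u$ is a positive rational number.

The quadratic field $\QQ(\theta)$ is $\dagger$-stable and is its own centralizer in $D$. Therefore
\begin{equation}\label{inK}
c(B)\subset\QQ(\theta).
\end{equation}

Consider now $H=\pi_A\Hom^0(e,J_v)=\Hom^0(e,A')$. It is a right $D$-vector space of dimension at most $2$, with the positive definite Hermitian form $(y_1,y_2)\mapsto y_1^\dagger y_2\in D$. It contains $y=\pi_Ax\neq0$. Let $H_0\subset H$ be the $\QQ$-span of the elements $\gamma ya$, for $\gamma\in B$ and $a\in\QQ(\theta)$. This is a nonzero module over the division algebra $B\otimes\QQ(\theta)$, so its dimension over $\QQ(\theta)$ is at least $4$.

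By (\ref{inK}) the Hermitian form takes on $H_0$ values in $\QQ(\theta)$, because
\[
(\gamma ya)^\dagger(\gamma'ya')=a^\dagger\, c(\gamma^\dagger\gamma')\,a'.
\]
The Gram--Schmidt process over $\QQ(\theta)$ then produces four nonzero, pairwise orthogonal vectors of $H_0$. They are linearly independent over $D$, contradicting $\dim_DH\le2$.
\end{proof}

\section{A family of quaternionic abelian surfaces}\label{Surfaces}

In this section we construct abelian surfaces to which the results of Section \ref{EllipticFactors} apply.

Let $F=\QQ(\rho)$, where $\rho^2=2$, and $\mathcal O=\ZZ[\rho]$. We denote by $x\mapsto\bar x$ the conjugation of $F$, and by $\lambda\colon F\to\QQ$ the linear form $\lambda(x_1+x_2\rho)=x_2$. The lattice $\mathcal O$ is self-dual for the pairing $\lambda(xy)$. So $\mathcal O^2$ is a self-dual lattice in $U=F^2$ for the symplectic form
\[
\psi_0\bigl((x,y),(x',y')\bigr)=\lambda(xy'-x'y).
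\]

Define $j\colon U\to U$ by $j(x,y)=(3\bar y,\bar x)$. Then $j^2=3$ and $j\rho=-\rho j$, so $\rho$ and $j$ generate a quaternion algebra $B\subset\End_\QQ(U)$. Both $\rho$ and $j$ preserve $\mathcal O^2$, and both are self-adjoint for $\psi_0$. For $j$ this follows from $\lambda(\bar x)=-\lambda(x)$.

In this section and in the next one we set
\[
K=\QQ(\sqrt{-23}).
\]
The primes $2$ and $3$ split in $K$. Since $2$ is not a square modulo $3$, the algebra $B\otimes\QQ_3$ is a division algebra. As $K$ embeds in $\QQ_3$, so is $B\otimes K$.

For $\omega=(r,z)\in\RR\times F_\RR$, with $z=z_1+z_2\rho$, we consider the $F_\RR$-linear endomorphism of $U_\RR$
\[
M_\omega=\begin{pmatrix}r\rho&3\bar z\\ z&-r\rho\end{pmatrix}.
\]
It commutes with $j$, hence with $B$, and its square is the scalar
\[
q(\omega)=2r^2+3z_1^2-6z_2^2.
\]
If $q(\omega)<0$, then $I_\omega=M_\omega/\sqrt{-q(\omega)}$ is a complex structure. Its determinant over $F_\RR$ is $1$, so it preserves $\psi_0$.

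\begin{definition}
Let $\Omega\subset\RR\times F_\RR$ be the open set where $q(\omega)<0$ and $I_\omega$ is positive. For $\omega\in\Omega$ we set $A_\omega=(U_\RR/\mathcal O^2,I_\omega)$.
\end{definition}

The set $\Omega$ contains $\omega_0=(0,\rho)$. Indeed $q(\omega_0)=-6$, and for $u=(x,y)$
\[
\psi_0(u,M_{\omega_0}u)=\lambda\bigl(\rho(x^2+3y^2)\bigr)=x_1^2+2x_2^2+3y_1^2+6y_2^2.
\]

\begin{lemma}\label{NS}
For all $\omega\in\Omega$, the forms $\psi_0(\gamma\,\cdot,\cdot)$ with $\gamma\in\ZZ+\ZZ\rho+\ZZ j$ constitute a sublattice $N$ of $\NS(A_\omega)$. The class given by $\gamma=a+b\rho+cj$ has self-intersection $2a^2-4b^2-6c^2$.
\end{lemma}

\begin{proof}
These forms are alternating, integral on $\mathcal O^2$ and $I_\omega$-invariant, so they are classes of line bundles. The self-intersection is twice the Pfaffian. The Pfaffian is a polynomial in $a,b,c$ that takes the value $1$ at $\gamma=1$, and its square is $\det\gamma=(a^2-2b^2-3c^2)^2$.
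\end{proof}

We say that $\omega$ is \emph{rational} if it belongs to $\QQ\times F$. For a rational $\omega\in\Omega$ we denote by $k_\omega$ the imaginary quadratic field $\QQ(M_\omega)\cong\QQ(\sqrt{q(\omega)})$.

\begin{lemma}\label{CMpoints}\
\begin{enumerate}
\item If $\omega\in\Omega$ is rational, then $A_\omega$ is isogenous to the square of an elliptic curve $E_\omega$ with CM by $k_\omega$, and $k_\omega\not\cong K$.
\item For every real number $P$, the rational $\omega\in\Omega$ such that all primes $5\le p\le P$ split in $k_\omega$ are dense in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $B$ acts $k_\omega$-linearly on $U$, which has dimension $2$ over $k_\omega$. So $B\otimes k_\omega\cong M_2(k_\omega)$, and in particular $k_\omega\not\cong K$. This algebra commutes with $I_\omega$, hence it is contained in $\End^0(A_\omega)$. Its matrix units give the isogeny.

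(2) For $p\ge5$ the ternary form $q$ is nondegenerate modulo $p$, so it takes the value $1$ on $\FF_p^3$. Therefore there is a nonempty open subset of $\QQ_p^3$ on which $q$ is a nonzero square. The statement follows from the density of $\QQ^3$ in $\RR^3\times\prod_{5\le p\le P}\QQ_p^3$.
\end{proof}

\section{Density of the CM curves with good reduction}

In this section we map the surfaces $A_\omega$ to principally polarized threefolds, and prove the main theorem.

We endow $V=U\oplus\QQ^2$ with the orthogonal sum $\psi$ of $\psi_0$ and of the standard symplectic form of $\QQ^2$. The lattice $\Lambda_0=\mathcal O^2\oplus\ZZ^2$ is self-dual. We need to move the subspace $U$ slightly, so that the polarization induced on it has a large degree with only small prime power divisors.

\begin{definition}
Let $t$ be a positive multiple of $210$. We set
\[
\alpha=(1+t\rho)(1+6t\rho),\qquad\beta=(1+2t\rho)(1+3t\rho),\qquad m_a=2a^2t^2-1,
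\]
and we define the injective linear map $w_t\colon U\to V$ by
\[
w_t(x,y)=\bigl((\alpha x,\beta y),(\lambda(x+y),0)\bigr).
\]
\end{definition}

\begin{lemma}\label{embedding}\
\begin{enumerate}
\item The integers $m_1,m_2,m_3,m_6$ are pairwise coprime.
\item $w_t^{-1}(\Lambda_0)=\mathcal O^2$.
\item $w_t^*\psi=\psi_0(\alpha\beta\,\cdot,\cdot)$, and $\alpha\beta$ is totally positive of norm $m_1m_2m_3m_6$.
\item When $t\to\infty$, the map $\frac1{12t^2}w_t$ converges to the inclusion $U_\RR\subset V_\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a\neq b$ in $\{1,2,3,6\}$. A prime dividing $m_a$ and $m_b$ divides $b^2m_a-a^2m_b=a^2-b^2$. So it is at most $7$, and it divides $t$. This is impossible, since $m_a\equiv-1\pmod t$.

(2) The ring $\mathcal O/(1+at\rho)$ has order $m_a$. It is a quotient of $\ZZ$, because $\rho(1+at\rho)=\rho+2at$. By (1) and the Chinese remainder theorem,
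\[
\mathcal O=\ZZ+\alpha\mathcal O=\ZZ+\beta\mathcal O.
\]
Assume $w_t(x,y)\in\Lambda_0$. Then $\alpha x$ and $\beta y$ belong to $\mathcal O$, and so do $m_1m_6x$ and $m_2m_3y$. The rational numbers $\lambda(x)$ and $\lambda(y)$ have then coprime denominators. Their sum is an integer, so both are integers. Hence
\[
\lambda(x\mathcal O)=\lambda(x)\ZZ+\lambda(\alpha x\mathcal O)\subset\ZZ,
\]
and $x\in\mathcal O$ because $\mathcal O$ is self-dual. In the same way $y\in\mathcal O$. The other inclusion is clear.

(3) The component of $w_t$ in $\QQ^2$ takes values in a line, so it does not contribute to $w_t^*\psi$. This gives the formula. Each of the four factors $1+at\rho$ has norm $-m_a$. They are all positive in one real embedding of $F$, and all negative in the other.

(4) Both $\alpha/12t^2$ and $\beta/12t^2$ tend to $\rho^2/2=1$ in $F_\RR$.
\end{proof}

We can now prove the main result.

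\begin{theorem}\label{density}
Consider the curves of genus $3$ over $\Qbar$ that have good reduction everywhere and whose Jacobian is isogenous to $E_1\times E_2\times E_2$, where $E_1$ and $E_2$ are CM elliptic curves and the CM field of $E_1$ is $\QQ(\sqrt{-23})$.

Their Jacobians are dense in $\mathcal A_3(\CC)$ for the Euclidean topology.
\end{theorem}

\begin{proof}
Fix a positive complex structure $I_1$ on $\RR^2$, and set $I_\infty=I_{\omega_0}\oplus I_1$. The group $\Sp(V)$ is dense in $\Sp(V_\RR)$, which acts transitively on the positive complex structures. So the varieties
\[
(V_\RR/g\Lambda_0,I_\infty)\cong(V_\RR/\Lambda_0,g^{-1}I_\infty g),\qquad g\in\Sp(V),
\]
are dense in $\mathcal A_3(\CC)$. It is then enough to fix a self-dual lattice $\Lambda\subset V$ and an open neighbourhood $\mathcal U$ of $I_\infty$ in $\End(V_\RR)$, and to find a positive complex structure $I\in\mathcal U$ such that $(V_\RR/\Lambda,I)$ is one of the Jacobians in the statement.

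Choose an integer $n\geq 1$ with $n\Lambda_0\subset\Lambda\subset n^{-1}\Lambda_0$.

\medskip

We first construct a family of threefolds parametrized by $\Omega$. By Lemma \ref{embedding}(3), $\psi$ is nondegenerate on $w_t(U)$. Let $W_t$ be the orthogonal complement of $w_t(U)$, a rational plane. By Lemma \ref{embedding}(4), $W_{t,\RR}$ converges to $\RR^2$ when $t\to\infty$. So, for $t$ large, there is a positive complex structure $I'$ on $W_{t,\RR}$ such that
\begin{equation}\label{near}
w_tI_{\omega_0}w_t^{-1}\oplus I'\in\mathcal U.
\end{equation}
We fix such a $t$, requiring also $t>14n^6$.

The positive complex structures $I'$ on $W_{t,\RR}$ for which $\sqrt{23}\,I'$ preserves $W_t$ form a nonempty set, invariant under conjugation by $\SL(W_t)$. So they are dense among all the positive ones, and we fix one of them satisfying (\ref{near}). It defines an action of $K$ on $W_t$.

For $\omega\in\Omega$ we set
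\[
I(\omega)=w_tI_\omega w_t^{-1}\oplus I',\qquad J_\omega=(V_\RR/\Lambda,I(\omega)).
\]
The complex structure $I(\omega)$ is positive. Indeed, by Lemma \ref{embedding}(3) we can write $\alpha\beta=s^2$ with $s\in F_\RR^\times$. Then $w_t^*\psi=\psi_0(s\,\cdot,s\,\cdot)$, and $s$ commutes with $I_\omega$. So $J_\omega$ is a principally polarized abelian threefold.

The map $nw_t$ induces a homomorphism $f\colon A_\omega\to J_\omega$ with finite kernel. The complementary elliptic curve is $E=(W_{t,\RR}/(\Lambda\cap W_t),I')$, which has CM by $K$. By Lemma \ref{CMpoints}(1), for rational $\omega$ the threefold $J_\omega$ is isogenous to $E\times E_\omega\times E_\omega$, and so it has CM.

\medskip

We now check the assumptions of Proposition \ref{nonoblique}. The class $L=f^*\Theta$ is given by the form $\psi_0(n^2\alpha\beta\,\cdot,\cdot)$. By Lemma \ref{NS} it satisfies the first assumption, and
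\[
\delta=n^4m_1m_2m_3m_6\ge t^8.
\]
By Lemma \ref{embedding}(1), $\delta_p\le n^4m_6<72n^4t^2$ for every prime $p$. If $nw_t(u)\in\Lambda$ then $w_t(n^2u)\in\Lambda_0$, so by Lemma \ref{embedding}(2) the kernel of $f$ is killed by $n^2$, and $\kappa\le n^8$. Therefore
\[
6(\kappa\delta_p)^2<6\cdot72^2\,n^{24}t^4<(14n^6)^4t^4<t^8\le\delta.
\]
So, for every rational $\omega\in\Omega$ and every place $v$, all the elliptic factors of $(J_\omega)_v$ are oblique.

\medskip

Next we apply Proposition \ref{oblique}. The algebra $B\times K$ acts on $V=w_t(U)\oplus W_t$, commuting with every $I(\omega)$. It is stable under the adjunction $\dagger$ with respect to $\psi$. Indeed, $\dagger$ acts on $K$ as the complex conjugation. On $B$ it is given by $\gamma^\dagger=(\alpha\beta)^{-1}\gamma^*\alpha\beta$, where $\gamma^*\in B$ is the adjoint of $\gamma$ for $\psi_0$.

Choose a basis $\gamma_1,\ldots,\gamma_4$ of $B\times\{0\}$ and a generator $\xi$ of $\{0\}\times K$, all of them mapping $\Lambda$ into itself. Set
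\[
P=\Tr_V(\xi^\dagger\xi)\cdot\max_i\Tr_V(\gamma_i^\dagger\gamma_i).
\]
This number is the bound in Proposition \ref{oblique} for every $J_\omega$, and it does not depend on $\omega$. We have shown that, for every rational $\omega\in\Omega$, the reduction $(J_\omega)_v$ has no elliptic factor when $p>P$.

\medskip

Finally we choose $\omega$. By (\ref{near}) and Lemma \ref{CMpoints}(2), there is a rational $\omega\in\Omega$ with $I(\omega)\in\mathcal U$ such that all primes $5\le p\le P$ split in $k_\omega$. Since $2$ and $3$ split in $K$, every prime $p\le P$ splits in $K$ or in $k_\omega$.

Assume that some $(J_\omega)_v$ has an elliptic factor $e$. Then $p\le P$, so at least one of $E_v$ and $(E_\omega)_v$ is ordinary. Since $e$ is oblique, it is isogenous to both of them. So $e$ is ordinary, and the quadratic field $\End^0(e)$ contains copies of both $K$ and $k_\omega$. This contradicts Lemma \ref{CMpoints}(1).

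By Lemma \ref{criterion}, $J_\omega$ is the Jacobian of a curve with good reduction everywhere.
\end{proof}

Theorem \ref{main} follows, since the Torelli map identifies $\mathcal M_3(\CC)$ with an open subset of $\mathcal A_3(\CC)$.

\begin{remark}
The proofs of Propositions \ref{nonoblique} and \ref{oblique} apply also over $\CC$, where $\End(e)$ is commutative. They show that all the $J_\omega$, $\omega\in\Omega$, are Jacobians of smooth curves. A lemma in \cite[Section 4.1]{Fla17} would exclude such a family. However, its proof rests on the claim that a quotient of the upper half-plane is not a ball quotient, which fails for the ball of dimension one.
\end{remark}

\section{Curves with octahedral symmetry}

In this last section we construct examples whose Jacobian is isogenous to the cube of an elliptic curve. A finite group of automorphisms takes here the place of the quaternion algebra.

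Let $K\subset\CC$ be any imaginary quadratic field in which $2$ splits, so that its discriminant $d_K$ is odd. We consider on $V=K^3$ the standard Hermitian form $\langle\cdot,\cdot\rangle$ and the symplectic form
\[
\psi=\Tr_{K/\QQ}\bigl(\langle\cdot,\cdot\rangle/\sqrt{d_K}\bigr).
\]
The square root is chosen so that the complex structure of $V_\RR=\CC^3$ is positive. The lattice $\mathcal O_K^3$ is self-dual, and $\psi$ is preserved by the group $G$ of the $3\times3$ signed permutation matrices.

The two primes of $K$ above $2$ give a decomposition $V\otimes\QQ_2=\QQ_2^3\oplus\QQ_2^3$. The two summands are isotropic, and $\psi$ pairs them by a unit multiple of the standard scalar product. The lattices
\[
\Delta=\{(z_1,z_2,z_3)\in\ZZ_2^3\ |\ z_1+z_2+z_3\in2\ZZ_2\},\qquad
\Delta^*=\ZZ_2^3+\ZZ_2\left(\tfrac12,\tfrac12,\tfrac12\right)
\]
are $G$-invariant and dual to each other.

\begin{definition}
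Let $\Lambda_K\subset V$ be the $\mathcal O_K$-lattice that agrees with $\mathcal O_K^3$ at all odd primes and satisfies $\Lambda_K\otimes\ZZ_2=\Delta\oplus\Delta^*$. We set $J_K=\CC^3/\Lambda_K$.
\end{definition}

The lattice $\Lambda_K$ is self-dual and $G$-invariant. So $J_K$ is a principally polarized abelian threefold with CM, on which $G$ acts preserving the polarization. Let $\sigma=\diag(-1,1,1)\in G$.

\begin{lemma}\label{reflection}
If a reduction $(J_K)_v$ has an elliptic factor, then $1-\sigma$ is divisible by $2$ in $\End((J_K)_v)$.
\end{lemma}

\begin{proof}
Two distinct elliptic factors $x_i\colon e_i\to (J_K)_v$, $i=1,2$, are orthogonal. Indeed, write $(J_K)_v=e_1\times J'$ and let $y\neq0$ be the component of $x_2$ in $J'$. Then
\[
1=x_2^\dagger x_2=\deg(x_1^\dagger x_2)+y^\dagger y,
\]
and $y^\dagger y$ is a positive integer, so $x_1^\dagger x_2=0$. The complement of $e_1\times e_2$ is then a third elliptic factor. Hence the number of elliptic factors is $1$ or $3$.

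The group $G$ permutes them. For $\ell\ne p$, the rational $\ell$-adic Tate module is the sum of two irreducible representations of $G$ of dimension $3$, so no elliptic factor is $G$-invariant. Therefore $(J_K)_v=e_1\times e_2\times e_3$, and $G$ permutes the factors transitively.

The diagonal matrices form a normal $2$-subgroup of $G$, whereas a transitive subgroup of $S_3$ has no nontrivial normal $2$-subgroup. So $\sigma$ preserves each $e_i$. Since $\sigma^2=1$, it acts on each of them as $\pm1$, and the statement follows.
\end{proof}

\begin{theorem}\label{octahedral}
Let $K$ be an imaginary quadratic field in which $2$ splits.
\begin{enumerate}
\item $J_K$ is the Jacobian of a curve $C_K$ of genus $3$ with good reduction everywhere.
\item $\End(J_K)$ is a maximal order of $M_3(K)$. In particular different fields give non-isomorphic curves.
\item For every totally real cubic field $F_0$ there is an embedding $F_0K\subset\End^0(J_K)$ such that the Rosati involution induces the complex conjugation of $F_0K$.
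\end{enumerate}
\end{theorem}

\begin{proof}
(1) The map $(1-\sigma)/2$ is the projection to the first coordinate axis. It sends $(1,1,0)$ out of $\Delta$ and $(\frac12,\frac12,\frac12)$ out of $\Delta^*$. Let $T$ be the $2$-adic Tate module of the group $(J_K)_v(\overline{\FF}_p)$. By Lemmas \ref{criterion} and \ref{reflection}, it is enough to show that $T$ is isomorphic, as a $\ZZ_2[G]$-module, to one of $\Delta\oplus\Delta^*$, $\Delta$ and $\Delta^*$.

If $p$ is odd, then $T=\Lambda_K\otimes\ZZ_2=\Delta\oplus\Delta^*$.

If $p=2$, then $(J_K)_v$ is isogenous to the cube of an ordinary elliptic curve, so $T$ is free of rank $3$. Torsion points lift to characteristic zero, so the reduction gives a surjection $\Delta\oplus\Delta^*\to T$, compatible with the actions of $\mathcal O_K$ and $G$. The two summands of $V\otimes\QQ_2$ are simple and non-isomorphic modules over $(K\otimes\QQ_2)[G]$. So the kernel of this surjection is $\Delta$ or $\Delta^*$, and $T$ is isomorphic to the other one.

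(2) The threefold $J_K$ is isogenous to $(\CC/\mathcal O_K)^3$, so $\End^0(J_K)=\End_K(V)$. Then $\End(J_K)=\End_{\mathcal O_K}(\Lambda_K)$, which is a maximal order.

(3) Let $d$ be the discriminant of $F_0$. The Hermitian form $d\cdot\Tr_{F_0K/K}(a\bar b)$ on $F_0K$, where the bar is the complex conjugation, is positive definite of determinant $d^4$. By Landherr's theorem (\cite[Chapter 10]{Sch85}), positive definite Hermitian forms over $K$ are classified by their rank and by their determinant modulo norms. So this form is isometric to $\langle\cdot,\cdot\rangle$. Through such an isometry, the action of $F_0K$ on itself by multiplication gives the required embedding.
\end{proof}

\begin{remark}
By the Torelli theorem the curves $C_K$ have a group of automorphisms isomorphic to $S_4$. So they belong to the classical one-parameter family through the Fermat and the Klein quartics, studied for example in \cite{RG97}.
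\end{remark}

\end{document}
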